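\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{Two Is the Approximation Threshold for Correlation Clustering\\ with Approximately Metric Weights}
\author{Claude}
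\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted Correlation Clustering (CC) has no constant-factor approximation under the Unique Games Conjecture (UGC), but it has one when the weights satisfy the triangle inequality. We determine the best ratio that can be guaranteed when this inequality holds up to an arbitrary constant factor~$\rho$. The answer is~$2$. For every fixed $\rho$ and $\eps>0$ we give a deterministic polynomial-time $(2+\eps)$-approximation, which also covers weighted Chromatic Correlation Clustering. Our main result is the matching lower bound: under the UGC, for every $\eps>0$ there is a constant $W$ for which a $(2-\eps)$-approximation is NP-hard, even on complete graphs whose positive edges have weight $W$ and whose negative edges have weight~$1$. The best hardness factor previously published for bounded weights is $24/23$. The reduction also shows that the known $2$-approximation for cutting a graph into pieces of constant size is optimal.
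\end{abstract}

\section{Introduction}

In \emph{Correlation Clustering} (CC)~\cite{BBC}, every pair of objects is marked `$+$' or `$-$', and the task is to find a partition that contradicts as few marks as possible. In \emph{Chromatic Correlation Clustering} (CCC)~\cite{Bonchi}, positive pairs also have colors, and each cluster must commit to one color. In both problems it is natural to let each pair carry a weight, which is the price of contradicting it.

The weights decide how hard the problem is. Arbitrary weights make CC equivalent to multicut~\cite{DEFI}, which has no constant-factor approximation under the Unique Games Conjecture (UGC)~\cite{CKKRS}. Weights that form a pseudometric allow a constant factor. Fan, Lee and Lee~\cite{FLL25} obtained $10/3$ for pseudometric weights and $2.15$ for CCC, and proved nearly or exactly matching lower bounds for their method of rounding. Stronger linear programs have since passed both bounds.

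Two questions remain. Which restrictions on the weights give a constant ratio? And which constant is a property of the problem, as opposed to a property of one algorithm? Current methods reach $2+\eps$ for several kinds of weights, while the known hardness is close to~$1$. We show that $2$ is the correct constant in general.

\subsection{Related Works}

For unweighted CC, pivoting and LP rounding gave the ratios $3$ and $2.5$~\cite{ACN} and then $2.06$~\cite{CMSY}. The \emph{cluster LP} of Cao et al.~\cite{Cao24} gave $1.485+\eps$, which Garc\'ia-Soriano and Schohn~\cite{GS} improved to $1.3865+\eps$. The best published hardness factor is $24/23$~\cite{Cao24}. For unweighted CCC the ratio is now $1.64$~\cite{FLL164}, and Abbasi et al.~\cite{Abbasi} obtain $2+\eps$ for weights obeying probability constraints.

For pseudometric weights, the first constant is due to Charikar and Gao~\cite{CG}. Fan, Lee and Lee~\cite{FLL26} recently solved the cluster LP in this setting and obtained a randomized $(2+\eps)$-approximation. They remark that combining it with pivoting gives some ratio below~$2$. The cluster LP can also be solved when the weights lie in a fixed positive range~\cite{GS}, and its basic rounding loses a factor of at most $2$ for any weights. A basic example with bounded weights is \emph{LambdaCC}~\cite{VGW}, in which the edges of a graph are positive with weight $1-\lambda$ and the non-edges are negative with weight~$\lambda$.

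Hardness of $2-\eps$ is known when negative pairs have infinite weight, by a reduction from vertex cover~\cite{CX}. For bounded weights we know of nothing beyond the hardness of the unweighted problem.

A closely related problem is \emph{$B$-Edge Separator}: delete the fewest edges so that every component has at most $B$ vertices. Gupta et al.~\cite{GLLMW} gave a $2$-approximation for every constant $B$ and proved APX-hardness.

\subsection{Our Results}

Call a weight function $w$ a \emph{$\rho$-metric}, where $\rho\ge1$, if
\begin{equation}\label{eq:rho}
w(u,v)\le\rho\,\bigl(w(u,z)+w(z,v)\bigr)\qquad\text{for all }u,v,z.
\end{equation}
Pseudometrics are the case $\rho=1$. Other examples are $p$-th powers of pseudometrics, with $\rho=2^{p-1}$ for $p\ge1$, and weights in $[1,W]$, with $\rho=W$. A problem is \emph{UG-hard} if the UGC implies that it is NP-hard. A proof of the UGC has recently been announced~\cite{UGT}; given that proof, our hardness results are NP-hardness results.

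\paragraph{Our Contributions.}
\begin{itemize}
\item \textbf{Hardness of $2-\eps$} (Theorem~\ref{thm:lower}). For every $\eps>0$ and every sufficiently large constant $W$, CC on complete graphs with weights in $\{1,W\}$ is UG-hard to approximate within $2-\eps$. The instances are those of LambdaCC. So the factor $2$ of the basic cluster-LP rounding is the best guarantee that holds for every fixed weight range.
\item \textbf{A matching algorithm} (Theorem~\ref{thm:upper}). For every fixed $\rho$ and $\eps$, CC and CCC with $\rho$-metric weights have a deterministic polynomial-time $(2+\eps)$-approximation.
\item \textbf{A classification} (Corollary~\ref{cor:class}). Take any class of weights defined by homogeneous linear inequalities imposed on all tuples of vertices. Either it contains all weight functions, or it admits the ratio $2+\eps$. The constant $2$ in this statement is optimal.
\item \textbf{Edge separators} (Theorem~\ref{thm:pieces}). For large constant $B$, $B$-Edge Separator is UG-hard to approximate within $2-\eps$. This holds on bounded-degree graphs, and even if the algorithm may exceed $B$ by any constant factor. It matches the algorithm of~\cite{GLLMW}.
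\end{itemize}
The lower bound needs $\rho$ to grow as $\eps\to0$. We do not determine the threshold for $\rho=1$ or for unit weights, and our algorithm does not improve the best known ratios in those two cases.

\paragraph{Technical Overview.}
\textbf{Lower bound.} Consider a sliding window of $k$ symbols, which we call names. Suppose that each window selects one of its names, and that windows are clustered by their selection. With access to a clock modulo $k$, we could change the selection only once in $k$ steps. Without a clock, place $k+1$ names on a circle and slide the window around it. No name lies in all $k+1$ windows, so the selection changes at least twice. The two rates are $1/k$ and $2/(k+1)$.

We hide the clock in a unique game. Each label of the game gets its own clock, and a good labeling tells every window which clock to read. Additional edges force any cheap partition to read only a few clocks at each window.

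The difficulty is to meet three requirements together. The intended clusters must have constant size. The circles must be present in the instance. And when the game has no good labeling, the windows of a circle must be unable to agree on a clock. We draw the names from a \emph{box}, which is a product of edges of the game. Bounded degree then gives bounded clusters, and independent samples from one box form a circle. Because a window does not determine its box, parallel repetition and the Loomis--Whitney inequality rule out a common clock. Each clock can then be disconnected at a window that ignores it, and the counting argument on the circle goes through.

\textbf{Upper bound.} We use local search, in which a move takes a set of vertices out of their clusters and makes it a new cluster. An exact local optimum is a $2$-approximation. Inequality~\eqref{eq:rho} lets us find a nearly best move from a constant-size sample, with an error proportional to the disagreements that touch the target cluster.

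\paragraph{Paper Organization.}
Section~\ref{sec:pre} gives definitions and tools. Section~\ref{sec:algo} describes the algorithm and Section~\ref{sec:red} the reduction. Section~\ref{sec:analysis} analyzes both, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted and Chromatic Correlation Clustering}

An instance consists of a set $V$ of $N$ vertices, a set $L$ of colors, a map $\phi:\binom V2\to L\cup\{\gamma\}$, and symmetric integer weights $w(u,v)\ge0$ with $w(u,u)=0$. A \emph{clustering} is a partition of $V$ with a color from $L$ for each part. It \emph{violates} a pair of color $\gamma$ by placing both vertices in one cluster. It violates a pair of color $c\in L$ unless both vertices lie in one cluster of color $c$. Its cost is the total weight of the violated pairs, and $\OPT$ is the least possible cost. Weighted CC is the case $|L|=1$.

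We write $w(X,Y)=\sum_{u\in X,v\in Y}w(u,v)$. For $\rho=1$ the next lemma appears in~\cite{FLL26}.

\begin{lemma}\label{lem:metric}
Let $w$ be a $\rho$-metric, let $X\neq\emptyset$, and let $\kappa=4\rho^2$. For all $u,v\in V$,
\begin{align}
|X|\,w(u,v)&\le\rho\,\bigl(w(u,X)+w(v,X)\bigr),\label{eq:a}\\
w(X,X)&\le2\rho\,|X|\,w(u,X),\label{eq:b}\\
w(u,v)\,w(X,X)&\le\kappa\,w(u,X)\,w(v,X).\label{eq:c}
\end{align}
\end{lemma}
\begin{proof}
For~\eqref{eq:a}, sum~\eqref{eq:rho} over $z\in X$. For~\eqref{eq:b}, sum $w(a,b)\le\rho(w(a,u)+w(u,b))$ over $a,b\in X$. For~\eqref{eq:c}, assume $w(u,X)\le w(v,X)$ and multiply the first two inequalities.
\end{proof}

\subsection{Unique Games and Parallel Repetition}

A \emph{unique game} is a graph $G$ with a permutation $\pi_{uv}=\pi_{vu}^{-1}$ of $[R]$ on each edge. A labeling $\sigma:V(G)\to[R]$ satisfies $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. The UGC~\cite{Khot} says that for every $\eta>0$ there is an $R$ for which it is NP-hard to tell whether a $1-\eta$ fraction of the edges can be satisfied or at most an $\eta$ fraction can.

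\begin{fact}\label{fact:ug}
There are absolute constants $d\ge3$ and $c_0\in(0,1/3]$ with the following property. For every $\eta>0$ there is an $R$ such that, for unique games over $[R]$ on simple graphs of maximum degree at most $d$, it is UG-hard to distinguish two cases. \emph{Yes:} some labeling violates at most an $\eta$ fraction of the edges. \emph{No:} every labeling violates at least a $c_0$ fraction.
\end{fact}

This follows from the standard degree reduction~\cite[Lemma~4.1]{Dinur}. That reduction keeps the alphabet, adds only equality constraints, and multiplies the least violated fraction by a number between an absolute positive constant and~$1$. To make the graph simple, replace each edge by a path of three edges, two of which carry equality constraints.

A two-player game is a \emph{projection game} if, for each pair of questions and each answer of the second player, at most one answer of the first player is accepted.

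\begin{fact}[Rao~\cite{Rao}]\label{fact:rep}
There is an absolute constant $c_1>0$ such that, if a projection game has value at most $1-\beta$, then its $n$-fold parallel repetition has value at most $\exp(-c_1\beta^2n)$.
\end{fact}

\subsection{Product Spaces}

\begin{fact}[Loomis and Whitney~\cite{LW}]\label{fact:lw}
Let $X$ be finite and $S\subseteq X^{k+1}$. If each of the $k+1$ projections of $S$ that delete one coordinate has density at most $p$ in $X^k$, then $S$ has density at most $p^{1+1/k}$.
\end{fact}

Let $F$ be a function on $\Z_k^\Lambda$, where $\Lambda$ is finite. For $a\in\Lambda$, let $\Inf_a(F)$ be the probability that $F(x)$ changes when $x$ is uniform and $x(a)$ is resampled uniformly. Put $I(F)=\sum_a\Inf_a(F)$. We need Friedgut's junta theorem~\cite{Friedgut} for functions with arbitrarily many values. His proof carries over, and we include it in Appendix~\ref{app:junta}.

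\begin{lemma}\label{lem:junta}
For all $k\ge2$ and $I,\theta>0$ there is a positive integer $J=J(k,I,\theta)$ with the following property. If $I(F)\le I$, then $F$ agrees on at least a $1-\theta$ fraction of $\Z_k^\Lambda$ with a function that depends on at most $J$ coordinates and takes only values that $F$ takes.
\end{lemma}

\section{Approximation Algorithm}\label{sec:algo}

Fix a current clustering $\cC$. The \emph{move} $(S,c)$ removes the vertices of $S$ from their clusters and makes $S$ a new cluster of color $c$. Let $f_c(S)$ be the resulting decrease in cost. The value $f_c(\{u\})$ does not depend on $c$, and we call it $b_u$.

For the analysis, fix an optimal clustering $\cO$. For a cluster $K\in\cO$, let $\cE(K)$ be the total weight of the pairs that meet $K$ and are violated by at least one of $\cC$ and $\cO$. The following lemma is proved in Section~\ref{sec:list}.

\begin{lemma}\label{lem:list}
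Let $w$ be a $\rho$-metric, let $\delta\in(0,1]$, and suppose $b_u\le0$ for all $u$. In time $N^{\poly(\rho/\delta)}$ times a polynomial in the input length, one can deterministically compute a list of moves such that every $K\in\cO$, of color $c$, has a listed move $(S,c)$ with
\[f_c(S)\ge f_c(K)-\delta\,\cE(K).\]
\end{lemma}

\begin{algorithm}[h]
\caption{\textsc{Insertion-Search}}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} An instance with $\rho$-metric weights, and $\eps\in(0,1]$.
\State \textbf{Output:} A clustering $\cC$.
\State Let $\cC$ consist of singletons.
\Loop
\While{some $u$ has $b_u>0$} make $u$ a singleton. \EndWhile
\State Let $(S,c)$ be the best move in the list of Lemma~\ref{lem:list} for $\delta=\eps/20$.
\If{$\cost(\cC)=0$ or $f_c(S)<\eps\cost(\cC)/(6N)$} \Return $\cC$. \EndIf
\State Apply $(S,c)$ to $\cC$.
\EndLoop
\end{algorithmic}
\end{algorithm}

This kind of local search, with its factor $2$, is due to Gupta et al.~\cite{GLLMW} for edge separators and to Cohen-Addad et al.~\cite{CLPTYZ} for unweighted CC. What is new here is Lemma~\ref{lem:list}, which allows colors, zero weights and unbounded weight ratios.

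\section{The Reduction}\label{sec:red}

The reduction turns a unique game $G$ from Fact~\ref{fact:ug} into a multigraph $\Gamma$ that is to be cut into small pieces.

\subsection{Parameters}

We are given an integer $k\ge2$ and a size bound $B'$. Choose the remaining parameters in this order.
\begin{enumerate}
\item Let $J=J(k,2k^4,k^{-3})$ as in Lemma~\ref{lem:junta}, and let $M=k^J$.
\item Choose $n$ so large that $\nu=\exp(-c_1c_0^2\,4^{-k}n)$ satisfies
\begin{equation}\label{eq:n}
2M(M\nu)^{1/k}\le1/k.
\end{equation}
\item Let $\eta=1/(nk^2)$, and let $R$ be given by Fact~\ref{fact:ug}. Put $\Lambda=[R]^n$.
\item Fix a $3$-regular graph $H$ of girth greater than $B'$~\cite{ES}.
\end{enumerate}
Only $H$ depends on $B'$. All other parameters depend on $k$ alone.

\subsection{Boxes, Windows and Edges}

A \emph{name} is an element of $V(G)^n\times V(H)^n$. A \emph{box} is a set of names
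\[X=e_1\times\dots\times e_{2n},\qquad e_1,\dots,e_n\in E(G),\quad e_{n+1},\dots,e_{2n}\in E(H),\]
where each edge is viewed as a two-element set. A \emph{window} is an ordered $k$-tuple of names that lie in a common box. Repeated names are allowed.

A \emph{label} for a name is an element of $\Lambda$, that is, a label for each of its $G$-coordinates. For names $v,v'$ in a common box, define a permutation $\pi_{v,v'}$ of $\Lambda$ coordinate by coordinate. In coordinate $i\le n$ it is the identity if $v$ and $v'$ agree there, and otherwise it is the permutation on the edge of $G$ joining their $i$-th coordinates. A box uses only one edge in each coordinate, so
\begin{equation}\label{eq:flat}
\pi_{v',v''}\circ\pi_{v,v'}=\pi_{v,v''}\qquad\text{whenever $v,v',v''$ lie in one box.}
\end{equation}

The vertices of $\Gamma$ are the pairs $(A,x)$, where $A$ is a window and $x\in\Z_k^\Lambda$. We regard the coordinates of $x$ as labels for the first name of $A$, so $x(a)$ is the reading of the clock of label $a$.

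A \emph{trial} consists of a box $X$, names $v_0,\dots,v_k\in X$, and a string $x\in\Z_k^\Lambda$. It determines
\[A=(v_0,\dots,v_{k-1}),\qquad A'=(v_1,\dots,v_k),\qquad x'\bigl(\pi_{v_0,v_1}(a)\bigr)=x(a)-1\quad(a\in\Lambda).\]
For each trial we add the following edges, discarding loops.
\begin{itemize}
\item \emph{Shift edges:} $k^3$ parallel edges between $(A,x)$ and $(A',x')$.
\item \emph{Noise edges:} for each $a\in\Lambda$ and $j\in\Z_k$, one edge between $(A,x)$ and the vertex obtained from it by setting $x(a)$ to $j$.
\end{itemize}

Let $m$ be the number of trials. The construction takes polynomial time, and $\Gamma$ has at most $m$ vertices. Each name lies in at most $d^{2n}$ boxes, and each box has $4^n$ names. Hence both the maximum degree of $\Gamma$ and the number of vertices whose window contains a given name are at most a constant $B_0$ that depends only on $k$.

Describe a partition of $\Gamma$ by the function $F$ that maps each vertex to its part, and write $F_A(x)=F(A,x)$. The number of edges cut is exactly $k^3m\cdot\cut(F)$, where
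\begin{equation}\label{eq:cut}
\cut(F)=\Pr\bigl[F_A(x)\ne F_{A'}(x')\bigr]+\frac1{k^2}\,\E\,I(F_A)
\end{equation}
and the randomness is a uniform trial. Note that $(A,x)$ and $(A',x')$ have the same distribution.

\subsection{Comparison with Prior Work}

Charging for influence in order to force juntas is the method of the multicut lower bound of Chawla et al.~\cite{CKKRS}. Manokaran et al.~\cite{MNRS} use a similar device to convert LP gaps into hardness. The intended clusters in those reductions grow with the instance, which is too expensive when every non-edge is a negative pair of non-negligible weight.

The count of two changes on a circle of $k+1$ windows is known from lower bounds for minimizer and sampling schemes on strings~\cite{Kille}. Our contribution is the box construction and its analysis, which make this count usable in a reduction whose intended clusters have constant size.

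\section{Analysis}\label{sec:analysis}

\subsection{Partitioning into Small Pieces}

\begin{theorem}\label{thm:pieces}
For every $\eps>0$ there is a constant $B$ such that the following problem is UG-hard for every constant $B'\ge B$. Given a number $\tau$ and a simple graph with maximum degree at most $B$ and at most $B\tau$ vertices, distinguish between:
\begin{itemize}
\item \emph{Yes:} some partition into parts of size at most $B$ cuts at most $\tau$ edges.
\item \emph{No:} every partition into parts of size at most $B'$ cuts at least $(2-\eps)\tau$ edges.
\end{itemize}
\end{theorem}

We analyze the two cases of Fact~\ref{fact:ug} in turn.

\begin{lemma}[Completeness]\label{lem:yes}
In the Yes case, some partition $F$ with parts of size at most $B_0$ has $\cut(F)\le(k+2)/k^2$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a good labeling of $G$. Applying it to each $G$-coordinate gives every name $v$ a label $\sigma(v)\in\Lambda$. For $A=(v_0,\dots,v_{k-1})$ put
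\[F(A,x)=v_j,\qquad\text{where }j=x(\sigma(v_0))\in\{0,\dots,k-1\}.\]
All windows in a part share a name, so parts have size at most $B_0$. Each $F_A$ depends on one coordinate, so $I(F_A)\le1$.

With probability at least $1-n\eta$, the labeling satisfies all $n$ edges of $G$ in the box of a trial. In that event $x'(\sigma(v_1))=j-1$. If also $j\ne0$, then $F(A',x')$ is the name in position $j-1$ of $A'$, which is $v_j$ again. Thus $\cut(F)\le1/k+n\eta+1/k^2=(k+2)/k^2$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
In the No case, every partition $F$ with parts of size at most $B'$ has
\[\cut(F)\ge\frac2{k+1}\Bigl(1-\frac1k\Bigr)-\frac4{k^3}.\]
\end{lemma}
\begin{proof}
We may assume $\cut(F)\le2/k$, so that $\E\,I(F_A)\le2k$ by~\eqref{eq:cut}.

\medskip\noindent\textbf{Step 1: juntas.}
If $I(F_A)\le2k^4$, let $\tilde F_A$ be the function given by Lemma~\ref{lem:junta}. Otherwise let $\tilde F_A$ be constant, equal to some value of $F_A$. The second case has probability at most $k^{-3}$, so $\Pr[\tilde F_A(x)\ne F_A(x)]\le2k^{-3}$. It therefore suffices to prove
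\begin{equation}\label{eq:goal}
\Pr\bigl[\tilde F_A(x)\ne\tilde F_{A'}(x')\bigr]\ge\frac2{k+1}\Bigl(1-\frac1k\Bigr).
\end{equation}
Let $\cJ(A)\subseteq\Lambda$ be the set of labels on which $\tilde F_A$ depends, and let $\cP(A)$ be the set of parts that it takes as values. Both lists have at most $M$ elements. Every part in $\cP(A)$ contains a vertex with window $A$.

Within a fixed box $X$, we identify the label sets of all names through the maps $\pi_{v,v'}$. This is consistent by~\eqref{eq:flat}. A label then amounts to a satisfying assignment for each of the $n$ edges of $G$ in $X$, and the rule for shift edges reads $x'=x-1$.

Choose a uniform box $X$ and independent uniform names $v_0,\dots,v_k\in X$. With indices modulo $k+1$, put $A_j=(v_j,\dots,v_{j+k-1})$. Call this \emph{circle} of windows \emph{bad} if some label lies in all $k+1$ lists $\cJ(A_j)$, or some part lies in all $k+1$ lists $\cP(A_j)$.

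\medskip\noindent\textbf{Step 2: two games.}
We use two projection games, played on $G$ and on $H$. In both, the referee chooses a uniform edge $e$ and a uniform tuple $t=(t_0,\dots,t_{k-1})\in e^k$. The first player receives $e$ and the second receives only $t$.

In the game on $G$, the first player answers with labels for both endpoints that satisfy $e$, and the second with a label for $t_0$. They win if they agree on $t_0$. The answers to the constant tuples $(u,\dots,u)$ form a labeling of $G$, which violates at least a $c_0$ fraction of the edges. On a violated edge, the first player disagrees with this labeling at some endpoint $u$, and the tuple $(u,\dots,u)$ is drawn with probability $2^{-k}$. So the value is at most $1-c_02^{-k}$.

In the game on $H$, each player answers with a set of at most $B'$ vertices of $H$. They win if the sets are equal and contain $t_0$. Call an incident pair $(u,e)$ \emph{winning} if they win on $e$ and $(u,\dots,u)$. The winning pairs form a bipartite graph on $V(H)\cup E(H)$. Along a cycle in this graph, all answers would be one set $S$ containing all the vertices of $H$ on the cycle. This would give a cycle in $H$ of length at most $B'$, which is impossible. Hence at most $|V(H)|+|E(H)|=\frac53|E(H)|$ of the $2|E(H)|$ incident pairs are winning, and the value is at most $1-2^{-k}/3$.

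Since $c_0\le1/3$, Fact~\ref{fact:rep} shows that the $n$-fold repetition of either game has value at most $\nu$.

\medskip\noindent\textbf{Step 3: few circles are bad.}
We treat labels and parts in the same way, one kind at a time, and call them \emph{items}. For a box $X$ and an item $z$, let $p_z(X)$ be the fraction of windows in $X^k$ whose list contains $z$. Then $\sum_zp_z(X)\le M$. Let $z(X)$ maximize $p_z(X)$, and call the maximum $p(X)$.

The window $A_j$ consists of all of $v_0,\dots,v_k$ except $v_{j-1}$. By Fact~\ref{fact:lw}, the probability given $X$ that some item lies in all $k+1$ lists is at most
\begin{equation}\label{eq:lw}
\sum_zp_z(X)^{1+1/k}\le M\,p(X)^{1/k}.
\end{equation}

We claim that $\E\,p(X)\le M\nu$. Give one player a uniform box $X$ and the other a uniform window $A\in X^k$. The first selects $z(X)$, and the second selects a uniform item from the list of $A$, if it is nonempty. They select the same item with probability at least $\E\,p(X)/M$. The $2n$ coordinates of $(X,A)$ are independent, and each is distributed as a pair of questions from Step~2.
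\begin{itemize}
\item If the items are labels, the players answer with the selected labels. Equal selections win all $n$ copies of the game on $G$. The $H$-coordinates serve as shared randomness.
\item If the items are parts, let $S_i(C)$ be the set of $(n+i)$-th coordinates of the first names of the windows occurring in the part $C$. Then $|S_i(C)|\le B'$. A player who selects $C$ answers $S_1(C),\dots,S_n(C)$. A part in $\cP(A)$ contains a vertex with window $A$, so equal selections win all $n$ copies of the game on $H$. The $G$-coordinates serve as shared randomness.
\end{itemize}
In both cases $\E\,p(X)/M\le\nu$, as claimed. By~\eqref{eq:lw}, Jensen's inequality and~\eqref{eq:n}, the circle is bad with probability at most $2M(M\nu)^{1/k}\le1/k$.

\medskip\noindent\textbf{Step 4: every other circle is cut twice.}
Fix a circle that is not bad. For each label $a$, choose an index $j(a)$ with $a\notin\cJ(A_{j(a)})$, and draw $y(a)\in\Z_k$ uniformly and independently. Define strings $x_0,\dots,x_k$ by
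\[x_{j(a)+t}(a)=y(a)-t\qquad(t=0,\dots,k).\]
Each $x_j$ is uniform. Moreover $x_{j+1}(a)=x_j(a)-1$ unless $j(a)=j+1$, and in that case $\tilde F_{A_{j+1}}$ does not depend on $a$. Therefore
\[\tilde F_{A_{j+1}}(x_{j+1})=\tilde F_{A_{j+1}}(x_j-1)\qquad\text{for every }j.\]
No part lies in all the lists $\cP(A_j)$, so the cyclic sequence $\tilde F_{A_0}(x_0),\dots,\tilde F_{A_k}(x_k)$ is never constant. It thus changes at least twice. Taking expectations,
\[\sum_{j=0}^k\Pr_x\bigl[\tilde F_{A_j}(x)\ne\tilde F_{A_{j+1}}(x-1)\bigr]\ge2.\]
Now average over all circles. For every $j$, the triple $(X,A_j,A_{j+1})$ is distributed as $(X,A,A')$ in a uniform trial. Together with Step~3, this gives~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
The ratio between the bounds in Lemmas~\ref{lem:no} and~\ref{lem:yes} tends to $2$ as $k\to\infty$. Fix $k$ for which it is at least $2-\eps$, and set $\tau=k(k+2)m$.

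To obtain a simple graph, subdivide every edge of $\Gamma$ once. In the Yes case, put each new vertex in the part of one of its neighbors. This preserves the number of cut edges and multiplies part sizes by at most $B_0+1$. In the No case, restricting a partition to the original vertices does not increase the number of cut edges. The new graph has at most $(B_0+1)m$ vertices. So we may take $B=(B_0+1)^2$, which does not depend on $B'$.
\end{proof}

\subsection{Weighted and Chromatic Correlation Clustering}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is a $W_0$ such that the following holds for every integer $W\ge W_0$. It is UG-hard to approximate CC within $2-\eps$ on complete graphs in which every positive edge has weight $W$ and every negative edge has weight $1$.
\end{theorem}
\begin{proof}
Let $B$ be given by Theorem~\ref{thm:pieces} for a parameter $\eps'>0$. Let $W\ge B^2/\eps'$ and $B'=WB+B+1$. Given a graph from that theorem, make its edges positive with weight $W$ and its non-edges negative with weight $1$.

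In the Yes case there are at most $B\tau$ vertices, each in a cluster of size at most $B$. So $\OPT\le W\tau+B^2\tau\le(1+\eps')W\tau$.

Making a vertex a singleton costs at most $WB$ on positive edges. If its cluster has more than $B'$ vertices, this saves more than $WB$ on negative edges. So all clusters of an optimal clustering have size at most $B'$, and in the No case $\OPT\ge(2-\eps')W\tau$. Choose $\eps'$ with $(2-\eps')/(1+\eps')>2-\eps$.
\end{proof}

These weights form a $W$-metric, so the next theorem is optimal as $\rho\to\infty$.

\begin{theorem}\label{thm:upper}
For every fixed $\rho\ge1$ and $\eps\in(0,1]$, Algorithm~\ref{alg} is a deterministic polynomial-time $(2+\eps)$-approximation for CCC, and hence for CC, with $\rho$-metric weights.
\end{theorem}
\begin{proof}
Each step of the inner loop increases the number of clusters, so that loop takes at most $N$ steps. Each completed outer iteration multiplies the integer cost by at most $1-\eps/(6N)$. The running time is therefore polynomial.

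Let $Z=\cost(\cC)>0$ when the list is computed, and suppose $Z\ge(2+\eps)\OPT$. Let $c(K)$ be the color of $K\in\cO$. After the move $(K,c(K))$, each pair meeting $K$ costs what it costs in $\cO$, and the other pairs are unchanged. Every pair meets one or two clusters of $\cO$, so
\[\sum_{K\in\cO}f_{c(K)}(K)\ge Z-2\,\OPT\ge\frac{\eps Z}3,\qquad\sum_{K\in\cO}\cE(K)\le2(Z+\OPT)\le3Z.\]
By Lemma~\ref{lem:list}, some listed move gains at least $(\eps/3-3\delta)Z/N\ge\eps Z/(6N)$. Hence the algorithm does not stop at $\cC$.
\end{proof}

A \emph{linear class} $\cW$ assigns to each finite set $V$ a closed convex cone of nonnegative symmetric weight functions on $V$ with zero diagonal. It must be closed under pullback: if $w\in\cW(V)$ and $h:V'\to V$ is any map, then $(u,v)\mapsto w(h(u),h(v))$ belongs to $\cW(V')$. Any system of homogeneous linear inequalities, imposed on all tuples of vertices with repetition allowed, defines a linear class. Call the class \emph{proper} if it omits some weight function.

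\begin{corollary}\label{cor:class}
On every proper linear class, CC and CCC have a polynomial-time $(2+\eps)$-approximation for every $\eps>0$. For every $\alpha<2$ there is a proper linear class on which an $\alpha$-approximation is UG-hard. On the class of all weights, every constant ratio is UG-hard.
\end{corollary}
\begin{proof}
Suppose that no $\rho$ makes~\eqref{eq:rho} hold throughout $\cW$. By pullback and scaling, $\cW(\{a,b,z\})$ contains functions with $w(a,b)=1$ and $w(a,z)+w(z,b)$ arbitrarily small. Being closed, it contains the indicator function of the pair $ab$. Pulling back, we obtain the indicator of any pair in any $V$, and these generate all weight functions. So a proper class consists of $\rho$-metrics for some fixed $\rho$, and Theorem~\ref{thm:upper} applies.

The $\rho$-metrics form a proper linear class, so Theorem~\ref{thm:lower} gives the second claim. The third is due to~\cite{DEFI,CKKRS}.
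\end{proof}

\subsection{Proof for Lemma~\ref{lem:list}}\label{sec:list}

The proof follows a plan familiar from dense problems. We restrict attention to a small set of candidates, as in~\cite{KS,GS}, sample in proportion to weighted degree, as in~\cite{VK}, and linearize the objective, as in~\cite{AKK}. We describe the move for one cluster $K$ in terms of a few guesses, and enumerate the guesses at the end.

Fix $K\in\cO$ with color $c$, and write $f=f_c$ and $\cE=\cE(K)$. For a pair $uv$, let $\mathrm{cur}$, $\mathrm{sep}$ and $\mathrm{tog}$ be its cost in $\cC$, when separated, and when inside a cluster of color $c$. Put $Q_{uv}=2\,\mathrm{sep}-\mathrm{cur}-\mathrm{tog}$ and $Q_{uu}=0$. Then $|Q_{uv}|\le2w(u,v)$, and $f(S)$ is the value at $x=\one_S$ of
\[f(x)=b\cdot x+\tfrac12\,x^{\top}Qx.\]

Let $D_u=w(u,K)$, $D(Y)=\sum_{u\in Y}D_u$, and $T=D(K)=w(K,K)$. Since $b\le0$, we have $f(K)\le T$. So the empty move suffices if $T\le\delta\cE$. From now on assume $\cE<T/\delta$. Then $T>0$, and~\eqref{eq:b} and~\eqref{eq:c} give
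\begin{equation}\label{eq:dense}
D_u\ge\frac T{2\rho|K|},\qquad w(u,v)\le\frac{\kappa D_uD_v}T\qquad\text{for all }u,v\in V.
\end{equation}

\paragraph{Sampling.}
For $Y\subseteq V$ and $v\in Y$, let $q_v=\lceil D(Y)/D_v\rceil\le2D(Y)/D_v$. Make $s$ independent draws. Each returns $v\in Y$ with probability $1/q_v$, and returns nothing with the remaining probability. Let $\xi$ be $1/s$ times the sum of the vectors $q_v\one_{\{v\}}$ over the draws. For any matrix $P$ with $|P_{uv}|\le2w(u,v)$, the bound~\eqref{eq:dense} gives $|P_{uv}|\,q_v\le4\kappa D_uD(Y)/T$. Hence
\begin{equation}\label{eq:sample}
(P\xi)_u\text{ has mean }\sum_{v\in Y}P_{uv}\text{ and standard deviation at most }\frac{4\kappa D_uD(Y)}{T\sqrt s}.
\end{equation}
We take $s$ to be a sufficiently large polynomial in $\rho/\delta$.

\paragraph{Step 1: a starting set.}
We show that there is a set $S_0$, either empty or a cluster of $\cC$, with
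\begin{equation}\label{eq:start}
D(S_0\triangle K)\le48\rho^3\cE.
\end{equation}
A pair that is together in exactly one of $\cC$ and $\cO$ is violated by at least one of them. So the pairs of this kind that meet $K$ weigh at most $\cE$ in total.

Let $Y\subseteq K$ with $0<|Y|\le|K|/2$. Summing~\eqref{eq:b} for $X=Y$ over $u\in K\setminus Y$ gives $w(Y,Y)\le2\rho\,w(Y,K\setminus Y)$. Thus $D(Y)\le3\rho\,w(Y,K\setminus Y)$. Let $C\in\cC$ maximize $|C\cap K|$. Applying this bound to the intersections of the other clusters with $K$ gives $D(K\setminus C)\le6\rho\cE$. Next, by~\eqref{eq:dense},
\[D(C\setminus K)=w(C\setminus K,C\cap K)+w(C\setminus K,K\setminus C)\le\cE+\frac{6\rho\kappa\cE}T\,D(C\setminus K).\]
If $T\ge12\rho\kappa\cE$, then $D(C\setminus K)\le2\cE$ and we take $S_0=C$. Otherwise $D(K)=T<48\rho^3\cE$ and we take $S_0=\emptyset$.

\paragraph{Step 2: a set of candidates.}
Choose $p\in K$ with $D_p\le T/|K|$, and a power of two $r\in[D_p,2D_p]$. Put $\hat D_u=|K|\,w(u,p)+r$. By~\eqref{eq:rho}, $D_u\le\rho\hat D_u$. By~\eqref{eq:a} and~\eqref{eq:dense}, $|K|\,w(u,p)\le\rho(D_u+D_p)$ and $D_p\le2\rho D_u$. Therefore
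\[D_u/\rho\le\hat D_u\le7\rho^2D_u.\]

Let $P_{uv}=w(u,v)$ if $\phi(uv)\ne\gamma$ and $P_{uv}=0$ otherwise, and let $a_u=\sum_{v\in K}P_{uv}$. For $u\in K$ we have $a_u\ge D_u/2$, since otherwise making $u$ a singleton would improve $\cO$. Also $\sum_{u\notin K}a_u\le\cE$, since $\cO$ violates all these pairs. Sample $\xi$ with $Y=K$ and set
\[U=S_0\cup\bigl\{u:(P\xi)_u\ge\hat D_u/(28\rho^2)\bigr\}.\]
By~\eqref{eq:sample} and Chebyshev's inequality, a vertex of $K\setminus S_0$ is left out with probability at most $256\kappa^2/s$. By Markov's inequality, a vertex $u\notin K\cup S_0$ is included with probability at most $28\rho^3a_u/D_u$. Using~\eqref{eq:start},
\[\E\,D(K\setminus U)\le\frac{256\kappa^2}s\cdot48\rho^3\cE,\qquad\E\,D\bigl(U\setminus(K\cup S_0)\bigr)\le28\rho^3\cE.\]
Fix an outcome in which both quantities are at most three times these bounds. For large enough $s$,
\[D(K\setminus U)\le\delta\cE/4,\qquad D(U)\le T+132\rho^3\cE\le133\rho^3T/\delta.\]
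Let $K'=K\cap U$. Since $b\le0$, we have $f(K')\ge f(K)-2D(K\setminus U)\ge f(K)-\delta\cE/2$.

\paragraph{Step 3: linearization.}
The vector $z^*=\one_{K'}-\one_{S_0}$ is supported on $Y=K'\triangle S_0\subseteq K\triangle S_0$. Sample a new $\xi$ from this $Y$, and put $y_u=\sum_vQ_{uv}z_v^*\xi_v$. By~\eqref{eq:sample} and~\eqref{eq:start}, some outcome satisfies
\begin{equation}\label{eq:err}
\sum_{u\in U}\bigl|(Qz^*)_u-y_u\bigr|\le\frac{4\kappa D(U)D(Y)}{T\sqrt s}\le\frac{\delta\cE}2,
\end{equation}
again for large enough $s$. For $x\in[0,1]^V$ supported on $U$, write $z=x-\one_{S_0}$ and define
\[g(x)=f(S_0)+(b+Q\one_{S_0})\cdot z+\tfrac12\,y\cdot z-\tfrac12\sum_{u\in U}\bigl|(Qz)_u-y_u\bigr|.\]
We have $f(x)=f(S_0)+(b+Q\one_{S_0})\cdot z+\frac12z^{\top}Qz$. Since $z$ is supported on $U$ and $|z_u|\le1$,
\[0\le f(x)-g(x)\le\sum_{u\in U}\bigl|(Qz)_u-y_u\bigr|.\]
The function $g$ is concave and piecewise linear, so a linear program finds a maximizer $x$. By~\eqref{eq:err},
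\[f(x)\ge g(x)\ge g(\one_{K'})\ge f(K')-\delta\cE/2\ge f(K)-\delta\cE.\]
As $f$ is affine in each coordinate, we can round the coordinates of $x$ one at a time without decreasing $f$. This gives the required set $S$.

\paragraph{Enumeration.}
The move is determined by $c$, $S_0$, $|K|$, $p$, $r$ and the two samples. A sample is described by at most $s$ vertices, each with a sign and an integer $q_v$. Both sampled sets have $D(Y)\le48\rho^3T/\delta$, so $q_v\le\lceil96\rho^4N/\delta\rceil$ by~\eqref{eq:dense}. There are thus $N^{\poly(\rho/\delta)}$ possible samples, and polynomially many choices for the other data. The list consists of the empty move and the moves obtained from all these choices. \qed

\section{Conclusion}\label{sec:con}

For Correlation Clustering and its chromatic version, a triangle inequality with any constant factor is enough for the ratio $2+\eps$. Under the UGC no smaller ratio works for all constants, even with only two distinct weights. Thus any algorithm that beats $2$, such as those known for unit weights, must lose its advantage as the weight range grows.

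The thresholds for exact pseudometrics and for unit weights remain open. Our reduction relies on a sparse set of heavy edges inside each cluster, and neither setting allows this. It would also be interesting to know how quickly the threshold for $\rho$-metrics approaches~$2$.

\appendix
\section{Proof for Lemma~\ref{lem:junta}}\label{app:junta}

We use hypercontractivity in the following form~\cite[Chapter~10]{OD}. For all $k$ and $\ell$ there is a constant $\Theta=\Theta(k,\ell)$ such that every real function $g$ on $\Z_k^\Lambda$ satisfies $\|g^{\le\ell}\|_2^2\le\Theta\|g\|_{4/3}^2$. Here $g^{\le\ell}$ is the part of degree at most $\ell$ in the Efron--Stein decomposition.

For each value $C$ of $F$, let $\Phi^C$ be the indicator of $F=C$. Let $\Phi=(\Phi^C)_C$, with Efron--Stein decomposition $\Phi=\sum_{S\subseteq\Lambda}\Phi_S$. Let $\E_a$ denote averaging over coordinate $a$, and put $g_a^C=\Phi^C-\E_a\Phi^C$. Then
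\[\Inf_a(F)=\sum_C\|g_a^C\|_2^2=\sum_{S\ni a}\|\Phi_S\|_2^2,\qquad\text{so}\qquad\sum_S|S|\,\|\Phi_S\|_2^2\le I.\]
Since $\Phi^C$ is $\{0,1\}$-valued, $|g_a^C|\le1$ and $\E|g_a^C|=2\|g_a^C\|_2^2$. Hence
\[\sum_{S\ni a,\ |S|\le\ell}\|\Phi_S\|_2^2\le\Theta\sum_C\bigl(2\|g_a^C\|_2^2\bigr)^{3/2}\le\Theta\bigl(2\Inf_a(F)\bigr)^{3/2}.\]
Let $\cJ=\{a:\Inf_a(F)\ge\beta\}$, which has at most $I/\beta$ elements. Treating the sets of size above $\ell$ separately,
\[\sum_{S\not\subseteq\cJ}\|\Phi_S\|_2^2\le\frac I\ell+2^{3/2}\,\Theta\sqrt\beta\,I.\]
Choose $\ell$ and then $\beta$, depending only on $k$, $I$ and $\theta$, so that the right side is at most $\theta$.

Let $p_C=\Pr[F=C\mid x|_{\cJ}]$. The left side equals $\E[1-\sum_Cp_C^2]$, which is at least $\E[1-\max_Cp_C]$. So the function that outputs the most likely value of $F$ given $x|_{\cJ}$ has the required properties, with $J=\lceil I/\beta\rceil$. \qed

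\end{document}
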